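\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{{[\![#1]\!]}}
\newcommand{\nk}{\mathrm{nk}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\syl}{\mathrm{syl}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\Arr}{Arr}

\begin{document}

\title{Coherence for pseudomonoids and other operadic theories\\ in braided, sylleptic and symmetric monoidal bicategories}
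\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coherence theorem is proven for every computad whose generators and equations have a single output, in each of the four kinds of weak monoidal bicategory. In the unbraided, braided and symmetric cases, a diagram commutes if and only if it commutes for all models in $\Cat$. In the sylleptic case, the only further obstruction is an integer matrix counting syllepses. A coherence theorem for sylleptic monoidal bicategories follows. The sylleptic monoidal bicategories generated by unbraided, braided and symmetric pseudomonoids are determined up to biequivalence, completing a classification of Verdon.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Pseudomonoids and syllepses.}
A monoidal bicategory may be naked (that is, without further structure), braided, sylleptic or symmetric. A syllepsis is an isomorphism $v_{A,B}:R_{B,A}R_{A,B}\To 1$ which undoes a double braiding. It is symmetric when the two ways of using it to shorten a triple braiding agree. Naked, braided and symmetric pseudomonoids can be defined in naked, braided and sylleptic monoidal bicategories respectively~\cite{DS,McC}. In $\Cat$ they are the three kinds of monoidal category.

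Extending a theorem of Lack~\cite{Lack}, Verdon~\cite{Ver} determined the braided and symmetric monoidal bicategories generated by these structures. He left open the sylleptic case, which is the natural setting for symmetric pseudomonoids, because there was no coherence theorem even for sylleptic monoidal bicategories themselves. That problem had been raised in the introductions of~\cite{Gur} and~\cite{GO}. Its new feature is that some diagrams of constraint cells do not commute. Here we solve both problems, as special cases of a theorem about a large class of theories.

\paragraph{Our approach to coherence.}
A theory is presented by a computad, and a \emph{diagram} is a pair of parallel 2-cells built from its generators. We call a computad \emph{operadic} if its generating 1-cells, generating 2-cells and equations all have a single output. The 2-cells need not be invertible. Examples include the theories of pseudomonoids, of lax and oplax morphisms between them, of pseudomodules, and of skew monoidales. We compare each such theory with a calculus of terms, which computes what happens in $\Cat$.

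\paragraph{Our results.}
Our main result is Theorem~\ref{thm:main}. It says the following about an arbitrary operadic computad.
\begin{itemize}
\item A diagram commutes in all naked, all braided, or all symmetric monoidal bicategories if and only if it commutes in $\Cat$.
\item In the sylleptic case, a 2-cell has a matrix whose $(i,j)$ entry is the signed number of syllepses applied to the ordered pair of inputs $(i,j)$. If the equations of the theory do not mention $v$, a diagram commutes if and only if it commutes in $\Cat$ and its two sides have the same matrix. For arbitrary equations there is an equally exact criterion, in which each use of an equation carries a weight.
\end{itemize}
None of the three single-output conditions can be dropped (Remark~\ref{rem:sharp}).

For a theory with no operations we obtain coherence for sylleptic monoidal bicategories (Corollary~\ref{cor:syl}). For pseudomonoids we obtain biequivalences with three explicit strict 2-categories (Theorem~\ref{thm:pseudo}), which supply the missing row of Table~\ref{tbl:results}. In particular, for a symmetric pseudomonoid in a sylleptic monoidal bicategory all diagrams with one output commute, although some with two outputs do not.

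\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Monoidal} & \multicolumn{3}{c|}{\textbf{Pseudomonoid}}\\
\textbf{bicategory} & Naked & Braided & Symmetric\\
\hline
Naked & $1$ & N/A & N/A\\
Braided & $1$ & $1$ & N/A\\
Sylleptic & $\Z^{\binom p2}$ & $\Z^{\binom p2}\times\prod_a PB_{p_a}$ & $\Z^{\sum_{a<b}p_ap_b}$\\
Symmetric & $1$ & $\prod_a PB_{p_a}$ & $1$\\
\hline
\end{tabular}
\caption{The automorphism group of a 1-cell with $p$ inputs, of which $p_a$ feed the $a$-th output, in the monoidal bicategory generated by a pseudomonoid. Here $PB$ denotes a pure braid group. The sylleptic row is new. The other rows are due to Lack and Verdon.}
\label{tbl:results}
\end{table}

\paragraph{Our techniques.}
We work throughout with fully weak definitions. In the non-sylleptic cases we show that each Hom-category is equivalent to a covering of the corresponding category of terms. In the sylleptic case we measure the failure of symmetry by an automorphism $\tau_{A,B}$ of the identity of $A\otimes B$. This automorphism is natural, antisymmetric and additive in each variable. Since all operations have one output, any occurrence of $\tau$ can therefore be moved down to the inputs, where it is central and is detected by the matrix.

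\subsection{Related work}

\paragraph{Coherence and transfer from $\Cat$.}
We rely on the coherence theorems for the free naked, braided and symmetric monoidal bicategories on a set~\cite{GurBook,Gur,GO}, and on those for monoidal categories~\cite{ML,JS}. Proposition~\ref{prop:ext}(ii) is the weak form of the extended coherence theorem in~\cite[Section 2.4]{Ver}. We give a different proof, and use no result of~\cite{Ver}.

The idea of reasoning about single-output structures in a monoidal bicategory as though they lived in $\Cat$ is due to Houston~\cite{Hou}. His calculus of components treats the naked case, and he indicates an extension to the braided case. The naked case of Theorem~\ref{thm:main} is a form of his translation result.

\paragraph{Little cubes.}
Gurski~\cite{Gur} suggested that syllepses should be governed by configurations of points in $\mathbb R^3$. Stenzel~\cite{St1} has since given a bijection between equivalence classes of sylleptic monoidal bicategories and of $E_3$-algebras in bicategories. The corresponding description of internal $E_k$-algebras in terms of braidings is left open in~\cite{St2}. From this viewpoint $\tau$ is an analogue of the Browder bracket. The sylleptic row of Table~\ref{tbl:results} lists the fundamental groups of the homotopy fibres of
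\[
\textstyle\prod_a\mathrm{Conf}_{p_a}(\mathbb R^k)\to\mathrm{Conf}_p(\mathbb R^3),\qquad k=1,2,3,
\]
as Lurie's monoidal envelope~\cite[Section 2.2.4]{HA} would lead one to expect. We neither use nor prove a comparison with $\infty$-operads.

\subsection{Outline of the paper}

Section~\ref{sec:background} fixes definitions. Section~\ref{sec:results} introduces the term calculus, the matrices and the combinatorial 2-categories, and states the theorems. The main theorem is proved in Section~\ref{sec:nonsyl} for the naked, braided and symmetric cases, and in Section~\ref{sec:syl} for the sylleptic case. Section~\ref{sec:pseudo} treats pseudomonoids. Appendix~\ref{app} proves the proposition on structural cells stated in Section~\ref{sec:structural}.

\section{Background}\label{sec:background}

\subsection{Monoidal bicategories}

The symbol $\flat$ stands for one of $\nk,\br,\syl,\sym$. We use the definitions of $\flat$-monoidal bicategory in~\cite[Section 2.4]{Gur} and~\cite[Section 1.1]{GO}. Thus $\otimes$ is a pseudofunctor, and the constraints $a,l,r$ and the braiding $R$ are pseudonatural adjoint equivalences, with adjoints $a^\bullet$, $R^\bullet$ and so on. The remaining data are invertible modifications. Juxtaposition denotes composition of 1-cells and whiskering. We write $*$ and $\cdot$ for horizontal and vertical composition of 2-cells, and suppress the associativity and unit constraints of composition in calculations.

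We recall the axioms for the syllepsis $v_{A,B}:R_{B,A}R_{A,B}\To1$. The hexagonators have components
\begin{equation}\label{eq:hex}
\begin{aligned}
(1\otimes R_{A,C})\,a\,(R_{A,B}\otimes1)&\To a\,R_{A,B\otimes C}\,a,\\
(R_{B,A}\otimes1)\,a^\bullet\,(1\otimes R_{C,A})&\To a^\bullet R_{B\otimes C,A}\,a^\bullet .
\end{aligned}
\end{equation}
The two sources run in opposite directions between $(A\otimes B)\otimes C$ and $B\otimes(C\otimes A)$. Their composite in either order is contracted to the identity using $v$ and the unit and counit of $a$. The same is true of the two targets. The two syllepsis axioms, one for each order, say that the hexagonators respect these contractions. (They are displayed in~\cite{GO} after taking mates.) The symmetry axiom is
\begin{equation}\label{eq:sym}
R_{A,B}\,v_{A,B}=v_{B,A}\,R_{A,B}.
\end{equation}

A \emph{strict functor} preserves all this structure on the nose. The homotopy category $h\B$ has the objects of $\B$, with isomorphism classes of 1-cells as its morphisms. It is monoidal for $\flat=\nk$, braided for $\flat=\br$, and symmetric for $\flat=\syl,\sym$.

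\subsection{Operadic computads}

A $\flat$-computad $\Gamma$ and the $\flat$-monoidal bicategory $F^\flat(\Gamma)$ it generates are defined in stages, as in~\cite[Section 2.10]{SP}.
\begin{itemize}
\item $\Gamma$ has a set of \emph{colours}. The objects are bracketed $\otimes$-words in the colours and $I$. The \emph{letters} of a word are the occurrences of colours in it.
\item $\Gamma$ has generating 1-cells between words. The 1-cells are formal expressions built by composition and $\otimes$ from these, identities and constraint 1-cells.
\item $\Gamma$ has generating 2-cells $\alpha:\alpha_0\To\alpha_1$. The 2-cells are expressions built by $\cdot$, $*$ and $\otimes$ from these, identities and constraint 2-cells, modulo the $\flat$-monoidal axioms.
\item $\Gamma$ has equations $E$, which are pairs $(E_L,E_R)$ of parallel 2-cells. We divide by the congruence they generate.
\end{itemize}
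A \emph{model} of $\Gamma$ in $\B$ is a strict functor $F^\flat(\Gamma)\to\B$. Equivalently, it is an interpretation of the generators satisfying the equations. A $\flat$-computad is also a computad for each later value of $\flat$.

\begin{definition}
$\Gamma$ is \emph{operadic} if the target object of each generating 1-cell, generating 2-cell and equation is a single colour. A \emph{signature} is an operadic computad without generating 2-cells or equations.
\end{definition}

We write $\Gamma^\circ$ for $\Gamma$ without its equations, and $\Sigma$ for its underlying signature. A \emph{diagram} is a pair of parallel 2-cells in $F^\flat(\Gamma^\circ)$. It \emph{commutes} if they become equal in $F^\flat(\Gamma)$, or equivalently in every model in every $\flat$-monoidal bicategory. A 1-cell is \emph{structural} if it contains no generating 1-cell. A 2-cell is \emph{structural} if it comes from $F^\flat(\Sigma)$; such 2-cells are invertible.

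\subsection{Terms and forests}

Let $\Sigma$ be a signature. Fix a set $V$ of variables, with infinitely many of each colour. A \emph{term} of colour $y$ is either a variable of that colour or an expression $g(t_1,\dots,t_k)$, where $g:W\to y$ is a generating 1-cell and the $t_i$ are terms whose colours are the letters of $W$.

Throughout, $X$ is a word with letters $x_1,\dots,x_p$, and $Y$ is a word with letters $y_1,\dots,y_q$. We fix distinct variables $\xi_1,\dots,\xi_p$ of colours $x_1,\dots,x_p$. A \emph{forest} $X\to Y$ is a tuple $(t_1,\dots,t_q)$ of terms of colours $y_1,\dots,y_q$, in which each $\xi_i$ occurs exactly once and no other variable occurs. Its \emph{underlying function} $\varphi$ sends $i$ to the index $a$ such that $\xi_i$ occurs in $t_a$.

A 1-cell $f:X\to Y$ acts on tuples of terms: generators form new terms, and constraint 1-cells permute the entries. Its value on $(\xi_1,\dots,\xi_p)$ is a forest, written $\sem f$.

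A \emph{hole} is an extra generating 1-cell $\square:W\to y$ adjoined to $\Sigma$. When we speak of a term, forest or 1-cell with holes, each hole occurs exactly once. If $C$ is a term or forest with a hole and $t$ is a forest $W\to y$, then $C[t]$ is obtained by replacing the subterm $\square(u_1,\dots,u_k)$ with $t(u_1,\dots,u_k)$. For a 1-cell $s:W\to y$ we abbreviate $C[\sem s]$ to $C[s]$.

\subsection{Coherence for structural cells}\label{sec:structural}

Let $G_p$ be the trivial group for $\flat=\nk$, the braid group for $\flat=\br$, and the symmetric group $S_p$ otherwise. Let $PG_p$ be the kernel of $G_p\to S_p$. A structural 1-cell on $p$ letters has an underlying element of $G_p$. In the free $\flat$-monoidal bicategory on a set, two parallel 1-cells are isomorphic exactly when these elements agree. This is the classical coherence theorem~\cite{ML,JS}, applied to the homotopy category. We also use the following deeper result.

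\begin{theorem}[{\cite{GurBook}; \cite[Theorem 25]{Gur}; \cite[Section 1.3]{GO}}]\label{thm:known}
For $\flat=\nk,\br,\sym$, any two parallel 2-cells in the free $\flat$-monoidal bicategory on a set are equal.
\end{theorem}

In Appendix~\ref{app} we extend this to signatures.

\begin{proposition}\label{prop:ext}
Let $\Sigma$ be a signature. The following hold in $F^\flat(\Sigma)$.
\begin{enumerate}
\item[(i)] Isomorphic 1-cells have the same forest. Every 1-cell $X\to Y$ is isomorphic to one of the form $f_0e$, where $e$ is structural and $f_0$ is a tensor product, shaped like $Y$, of copies of $1_I$ and of 1-cells $f_a:X_a\to y_a$ containing no braidings.
\item[(ii)] If $\flat\ne\syl$, any two parallel 2-cells are equal.
\item[(iii)] Let $\flat\ne\syl$, and consider the set of isomorphism classes of 1-cells $X\to Y$ with a given forest. It is empty if $\flat=\nk$ and the variables do not occur in the order $\xi_1,\dots,\xi_p$. Otherwise it is a torsor under $PG_p$, acting by precomposition with structural 1-cells $X\to X$.
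\end{enumerate}
\end{proposition}

\subsection{Computads for pseudomonoids}

The following operadic computads come from~\cite{DS,McC}; pictures can be found in~\cite[Section 2.5]{Ver}. All their generating 2-cells are invertible, which is expressed by further generators and equations.
\begin{itemize}
\item The naked computad $\PP^1$ has one colour $x$, and 1-cells $m:x\otimes x\to x$ and $u:I\to x$. It has an associator and two unitors, subject to the pentagon and triangle equations.
\item The braided computad $\PP^2$ has in addition a commutator $c:mR_{x,x}\To m$, subject to the two hexagon equations.
\item The sylleptic computad $\PP^3$ has in addition the equation
\begin{equation}\label{eq:symps}
c\cdot(cR)=mv\;:\;mRR\To m .
\end{equation}
\end{itemize}
Their models in $\Cat$ are monoidal, braided monoidal and symmetric monoidal categories respectively. The only equation which mentions $v$ is~\eqref{eq:symps}.

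\section{Coherence for operadic theories}\label{sec:results}

Fix an operadic $\flat$-computad $\Gamma$.

\subsection{The term calculus}

\begin{definition}
A \emph{step} is a term $C$ with one hole, labelled by a generating 2-cell $\alpha$ with the same source and target objects as the hole. We regard it as an arrow $C[\alpha_0]\to C[\alpha_1]$. A term $C$ with two holes, labelled $\alpha$ and $\beta$, gives a \emph{square} relation
\[
C[\alpha_1,\square]\cdot C[\square,\beta_0]=C[\square,\beta_1]\cdot C[\alpha_0,\square].
\]
The category $T^\circ_y$ has the terms of colour $y$ as objects, and is generated by the steps modulo the squares. The category $T^\circ(X,Y)$ is the full subcategory of $\prod_aT^\circ_{y_a}$ on the forests $X\to Y$.
\end{definition}

Steps preserve the number of occurrences of each variable, so $T^\circ(X,Y)$ is a union of components of the product. It is therefore presented in the same way, with one-hole forests as steps and two-hole forests as squares. Squares whose holes lie in different terms express that the factors of the product commute. A forest $C$ with a hole $W\to y$ gives a functor
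\[
C[-]:T^\circ(W,y)\to T^\circ(X,Y),
\]
because substitution takes steps to steps and squares to squares. The same holds for a term with a hole.

The categories $T^\circ_y$ form a model of $\Gamma^\circ$ in the cartesian 2-category $\Cat$. A generating 1-cell $g$ acts on terms and steps by applying the symbol $g$. This is a functor of several variables, by the squares with holes in two different arguments. The component of $\alpha$ at $(u_1,\dots,u_k)$ is the step $\square(u_1,\dots,u_k)$ labelled $\alpha$. It is natural, by the squares in which one hole lies in an argument of the other.

Evaluating this model at $(\xi_1,\dots,\xi_p)$ extends $f\mapsto\sem f$ to a functor
\[
\sem-:F^\flat(\Gamma^\circ)(X,Y)\to T^\circ(X,Y),
\]
which sends structural 2-cells to identities.

\begin{definition}
Let $E$ be an equation of $\Gamma$, and let $C$ be a forest or term with a hole of the same type. A \emph{move} replaces an arrow of the form $w'\cdot C[\sem{E_L}]\cdot w$ with $w'\cdot C[\sem{E_R}]\cdot w$, or conversely. A \emph{derivation} is a finite, possibly empty, sequence of moves. We write $T_y$ and $T(X,Y)$ for the quotients of $T^\circ_y$ and $T^\circ(X,Y)$ by derivations.
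\end{definition}

The model structure descends to the categories $T_y$, and there the equations hold: take $C=\square(u_1,\dots,u_k)$. So $T$ is a model of $\Gamma$ in $\Cat$, and $T(X,Y)$ is a full subcategory of $\prod_aT_{y_a}$. It is the free model on $V$, since the squares hold in any model by functoriality and naturality, and the moves hold by the equations.

\subsection{Counting syllepses}

\begin{definition}
The strict 2-category $\mathbf N$ has the natural numbers as objects, and the functions $\varphi:\{1,\dots,p\}\to\{1,\dots,q\}$ as 1-cells $p\to q$. Its 2-cells are all endomorphisms. Those of $\varphi$ are the integer $p\times p$ matrices with zero diagonal. Vertical composition is addition. For $n:\varphi\To\varphi$ and $n':\psi\To\psi$, the horizontal composite is
\[
n'*n=n+\varphi^*n',\qquad\text{where }(\varphi^*n')_{ij}=n'_{\varphi(i)\varphi(j)} .
\]
The tensor product is block sum, and the braiding is the block transposition. The syllepsis $v_{p,p'}$ is the matrix $J_{p,p'}$, whose $(i,j)$ entry is $1$ if $i\le p<j$ and $0$ otherwise. All other constraints are identities.
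\end{definition}

The braiding is 2-natural and satisfies the hexagons strictly. The family $J$ is a modification because $(\varphi\otimes\psi)^*J=J$. The syllepsis axioms say that the block of ones in $J_{p,p'+p''}$, and the block in $J_{p+p',p''}$, is the sum of its two sub-blocks. So $\mathbf N$ is sylleptic.

\begin{definition}
Let $\flat=\syl$. The \emph{syllepsis count} is the strict functor $n:F^\syl(\Gamma^\circ)\to\mathbf N$ sending each colour to $1$, each generating 1-cell to the unique function to $1$, and each generating 2-cell to the zero matrix.
\end{definition}

Concretely, each occurrence of $v_{A,B}^{\pm1}$ in a 2-cell $\theta$ contributes $\pm1$ to $n(\theta)_{ij}$ if input $i$ feeds into $A$ and input $j$ feeds into $B$.

Suppose that the hole of a forest $C$ occurs as $\square(u_1,\dots,u_k)$, and let $n$ be a $k\times k$ matrix. Let $C^*n$ be the $p\times p$ matrix whose $(i,j)$ entry is $n_{ab}$ if $\xi_i$ occurs in $u_a$ and $\xi_j$ in $u_b$, and is zero if there are no such $a,b$.

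\begin{definition}
The \emph{weight} of the move from $w'\cdot C[\sem{E_L}]\cdot w$ to $w'\cdot C[\sem{E_R}]\cdot w$ is the matrix $C^*(n(E_L)-n(E_R))$. The converse move has the opposite weight. The weight of a derivation is the sum of the weights of its moves.
\end{definition}

\subsection{Combinatorial 2-categories}\label{sec:comb}

For $k=1,2,3$, let $\mathbf W^k$ be the free strict monoidal, braided strict monoidal, or symmetric strict monoidal category on $V$ respectively. Its objects are lists of variables. Its morphisms are identities, braids or permutations.

\begin{definition}
The strict symmetric monoidal 2-category $\mathbf S^k$ has the natural numbers as objects. The Hom-category $\mathbf S^k(p,q)$ is the full subcategory of $(\mathbf W^k)^q$ on those tuples $\omega$ of lists in which each of $\xi_1,\dots,\xi_p$ occurs once and nothing else occurs. Composition is substitution, which on braids is cabling. The tensor product is juxtaposition, with the variables renumbered.
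\end{definition}

In the notation of~\cite{Ver}, $\mathbf S^1$ is $\mathbf{S\Delta}$, and the Hom-categories of $\mathbf{FS}^{\mathrm{br}}$ and $\mathbf{FS}$ are skeleta of those of $\mathbf S^2$ and $\mathbf S^3$.

For a 2-cell $\gamma$ of $\mathbf S^2$, let $\crs(\gamma)_{ij}$ be the signed number of crossings between the strands $\xi_i$ and $\xi_j$. These symmetric matrices compose by the rules of $\mathbf N$. For $k=1,3$ put $\crs(\gamma)=0$.

Let $\omega$ have underlying function $\varphi$. For $k=1,2$ we call every ordered pair $(i,j)$ with $i\neq j$ \emph{relevant}. For $k=3$ we call $(i,j)$ relevant only if $\varphi(i)\ne\varphi(j)$.

\begin{definition}
The strict 2-category $\mathbf L^k$ has the natural numbers as objects.
\begin{itemize}
\item A 1-cell $p\to q$ is a pair $(\omega,\ell)$. Here $\omega\in\mathbf S^k(p,q)$, and $\ell$ is a symmetric integer $p\times p$ matrix with zero diagonal. For $i<j$, the entry $\ell_{ij}$ is required to be odd exactly when $\xi_j$ precedes $\xi_i$ in the concatenation of the lists of $\omega$.
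\item A 2-cell $(\omega,\ell)\To(\omega',\ell')$ is a pair $(\gamma,n)$. Here $\gamma:\omega\To\omega'$, and $n$ is a family of integers, indexed by the relevant pairs, such that for every relevant pair
\begin{equation}\label{eq:balance}
\ell_{ij}-\ell'_{ij}=\crs(\gamma)_{ij}+2(n_{ij}+n_{ji}).
\end{equation}
\item The components $\omega$ and $\gamma$ compose and tensor as in $\mathbf S^k$. The matrices $\ell$ and $n$ do so by the rules of $\mathbf N$; thus $(\omega',\ell')(\omega,\ell)=(\omega'\omega,\ell+\varphi^*\ell')$. Entries of $n$ which cease to be relevant are discarded.
\item The braiding is the block transposition with $\ell=J+J^{\mathsf T}$. The syllepsis is $(1,J)$.
\end{itemize}
\end{definition}

These operations are well defined. Inversions add modulo $2$ under substitution, and~\eqref{eq:balance} is linear. For $k=3$, a pair separated by $\psi\varphi$ is separated by $\varphi$, and its image is separated by $\psi$. The identities for $J$ used above show that the braiding is 2-natural, that the hexagons hold strictly, and that $\mathbf L^k$ is sylleptic.

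Applying $\sem-$ and then forgetting brackets and units turns composition into substitution and $\otimes$ into juxtaposition. This defines a strict functor
\[
\Phi:F^\sym(\PP^k)\to\mathbf S^k .
\]
We lift it to a strict functor
\[
\Psi:F^\syl(\PP^k)\to\mathbf L^k
\]
by giving $m$ and $u$ the matrix $\ell=0$, and each generating 2-cell the matrix $n=0$. Equation~\eqref{eq:balance} holds for $c$, because $mR$ has $\ell_{12}=1$ and $\Phi(c)$ is one positive crossing. By induction on expressions, $\Psi(\theta)$ consists of $\Phi(\theta)$ and the relevant entries of $n(\theta)$. The equations of $\PP^k$ are respected, since only~\eqref{eq:symps} mentions $v$, and it has no relevant pairs.

\subsection{Theorem statements}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an operadic $\flat$-computad, and let $\theta,\theta':f\To f':X\to Y$ be a diagram.
\begin{enumerate}
\item For $\flat=\nk,\br,\sym$, the following are equivalent:
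\begin{enumerate}
\item the diagram commutes;
\item $\theta$ and $\theta'$ are equal in every model of $\Gamma$ in $\Cat$;
\item there is a derivation from $\sem\theta$ to $\sem{\theta'}$.
\end{enumerate}
\item For $\flat=\sym$, the functor $\sem-$ induces an equivalence $F^\sym(\Gamma)(X,Y)\simeq T(X,Y)$.
\item For $\flat=\syl$, the diagram commutes if and only if there is a derivation from $\sem\theta$ to $\sem{\theta'}$ of weight $n(\theta)-n(\theta')$. If no equation of $\Gamma$ mentions $v$, this says that $\theta$ and $\theta'$ are equal in every model in $\Cat$ and that $n(\theta)=n(\theta')$.
\item For $\flat=\syl$, the group of antisymmetric integer $p\times p$ matrices acts on the 2-cells $f\To f'$ of $F^\syl(\Gamma)$. The set of orbits is the set of 2-cells $f\To f'$ of $F^\sym(\Gamma)$. If no equation mentions $v$, the action is free.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pseudo}
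For $k=1,2,3$, the strict sylleptic monoidal functor $\Psi:F^\syl(\PP^k)\to\mathbf L^k$ is a biequivalence.
\end{theorem}

We note two consequences before turning to the proofs.

\begin{corollary}[Coherence for sylleptic monoidal bicategories]\label{cor:syl}
In the free sylleptic monoidal bicategory on a set, parallel 1-cells are isomorphic if and only if they have the same underlying permutation. Parallel 2-cells are equal if and only if they have the same syllepsis count. The automorphism group of a 1-cell on $p$ letters is $\Z^{\binom p2}$.
\end{corollary}

\begin{proof}
The first claim was recalled in Section~\ref{sec:structural}. The second follows from Theorem~\ref{thm:main}(3), because $T^\circ(X,Y)$ is discrete. By Theorems~\ref{thm:main}(4) and~\ref{thm:known}, acting on the identity 2-cell gives a bijection from the antisymmetric matrices to the automorphism group. It is a homomorphism by the definition of the action in Section~\ref{sec:compare}.
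\end{proof}

\begin{corollary}
The automorphism groups of 1-cells in $F^\syl(\PP^k)$ are those in Table~\ref{tbl:results}. For a symmetric pseudomonoid in a sylleptic monoidal bicategory, every diagram with one output commutes.
\end{corollary}

\begin{proof}
An automorphism in $\mathbf L^k$ is freely determined by an automorphism $\gamma$ in $\mathbf S^k$ and the relevant $n_{ij}$ with $i<j$. Indeed, a pure braid has even crossing numbers, so~\eqref{eq:balance} can be solved uniquely for $n_{ji}$. If $k=3$ and $q=1$, then $\gamma$ is unique and no pair is relevant.
\end{proof}

\begin{remark}\label{rem:sharp}
Each of the following computads violates just one of the three single-output conditions. Each has a diagram, containing no syllepsis, which commutes in $\Cat$ but not in the symmetric monoidal bicategory of complex algebras and bimodules~\cite{Shu}. So for every $\flat$, the comparison with $\Cat$ needs all three conditions.
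\begin{itemize}
\item Take one generating 1-cell $s:I\to I$. The Eckmann--Hilton braiding $ss\To ss$ is trivial in $\Cat$. It is the flip of $\mathbb C^2\otimes\mathbb C^2$ when $s$ is interpreted as $\mathbb C^2$.
\item Take one generating 2-cell $\alpha:1_I\To1_I$. It is trivial in $\Cat$, but may be interpreted as any scalar.
\item Take a 2-cell $\alpha:1_x\To1_x$ with the equation $\alpha\otimes1=1\otimes\alpha$. In $\Cat$ this forces $\alpha=1$, but again any scalar is a solution.
\end{itemize}
\end{remark}

\section{Proof in the naked, braided and symmetric cases}\label{sec:nonsyl}

\subsection{Contexts}

In this subsection $\flat$ is arbitrary. A \emph{context} is a 1-cell $K$ with holes. Filling a hole $W\to y$ with a 1-cell $s:W\to y$ gives a 1-cell $K[s]$. Filling it with a 2-cell $\kappa:s\To s'$, and replacing the other atoms of $K$ with their identity 2-cells, gives a 2-cell $K[\kappa]:K[s]\To K[s']$. Since composition and $\otimes$ are functors on Hom-categories, $K[-]$ is a functor. If $K$ has two holes, it is a functor of two variables.

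\begin{lemma}\label{lem:contexts}
The following hold in $F^\flat(\Gamma^\circ)$.
\begin{enumerate}
\item[(i)] Every 2-cell is a vertical composite of structural 2-cells and 2-cells $K[\alpha]$, with $\alpha$ a generator.
\item[(ii)] Parallel 2-cells become equal in $F^\flat(\Gamma)$ if and only if they are linked by a chain of replacements $\eta'\cdot K[E_L]\cdot\eta\leftrightarrow\eta'\cdot K[E_R]\cdot\eta$.
\item[(iii)] A structural 2-cell $\sigma:K\To K'$ between contexts gives structural 2-cells $\sigma[s]:K[s]\To K'[s]$ which are natural in $s$.
\item[(iv)] If $C=\sem K$, then $\sem{K[\kappa]}=C[\sem\kappa]$. For $\flat=\syl$ we also have $n(K[\kappa])=C^*n(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta'*\theta=(\theta'*1)\cdot(1*\theta)$ and $\theta\otimes\theta'=(\theta\otimes1)\cdot(1\otimes\theta')$. Contexts are closed under composing and tensoring with 1-cells. This proves (i) by induction. It also shows that the equivalence relation generated by the replacements in (ii) is a congruence. This is the least congruence containing the equations, which proves (ii).

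Each constraint 2-cell is natural in its 1-cell parameters, and naturality is preserved by $\cdot$, $*$ and $\otimes$. This proves (iii).

Induction on $K$ shows that $\sem{K[\alpha]}$ is the step $\sem K$ labelled $\alpha$. Since forming forests commutes with filling holes, the first formula in (iv) follows by applying (i) to $\kappa$. The second is another induction on $K$. In $\mathbf N$, postcomposition with a 1-cell leaves a matrix unchanged, tensoring with a 1-cell pads it with zeros, and precomposition pulls it back.
\end{proof}

\subsection{Unique lifting}

For the rest of this section let $\flat\ne\syl$. A \emph{class} is a structural isomorphism class of 1-cells, or of contexts, from $X$ to $Y$.

\begin{lemma}\label{lem:fill}
Let $C$ be a forest with holes, and let $s$ be a choice of 1-cells to fill them. Then $K\mapsto K[s]$ is a bijection from the classes with forest $C$ to the classes with forest $C[s]$.
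\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:ext}(iii) to $\Sigma$, and to $\Sigma$ with the holes adjoined. If $\flat=\nk$, the 1-cells $s$ preserve the order of variables, so the variables occur in the same order in $C$ and in $C[s]$. In every case, therefore, the two sets are both empty or both $PG_p$-torsors. The map commutes with precomposition, so it is a bijection.
\end{proof}

Let $\mathcal A$ be the category whose objects are the classes of 1-cells $X\to Y$, and whose arrows are the 2-cells of $F^\flat(\Gamma^\circ)$ up to composition on both sides with structural 2-cells. By Proposition~\ref{prop:ext}(ii), two members of a class are joined by exactly one structural 2-cell. Hence composition in $\mathcal A$ is well defined, and the projection $F^\flat(\Gamma^\circ)(X,Y)\to\mathcal A$ is an equivalence. The functor $\sem-$ factors through $\mathcal A$.

\begin{proposition}\label{prop:lift}
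For each object $z$ of $\mathcal A$ and each arrow $w$ of $T^\circ(X,Y)$ with source $\sem z$, exactly one arrow of $\mathcal A$ has source $z$ and image $w$. In particular, $\sem-$ is faithful on $F^\flat(\Gamma^\circ)(X,Y)$.
\end{proposition}

\begin{proof}
Let $C$ be a step, labelled $\alpha$, with source $\sem z$. By Lemma~\ref{lem:fill} there is a unique class of contexts $K$ with $\sem K=C$ and $K[\alpha_0]\in z$. By Lemma~\ref{lem:contexts}(iii), the arrow $K[\alpha]$ of $\mathcal A$ does not depend on the choice of $K$ in that class. Call it the lift of $C$ at $z$. Lifting one step at a time, we obtain a lift of every path of steps starting at $\sem z$. This proves existence.

By Lemma~\ref{lem:contexts}(i), every arrow with source $z$ is the lift of a path representing its image. For uniqueness it therefore suffices to show that the two sides of a square have the same lift at any object $z$ over their source. Let $C$ be the two-hole forest of the square. By Lemma~\ref{lem:fill}, choose $K$ with $\sem K=C$ and $K[\alpha_0,\beta_0]\in z$. The two lifts are
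\[
K[\alpha_1,\beta]\cdot K[\alpha,\beta_0]\qquad\text{and}\qquad K[\alpha,\beta_1]\cdot K[\alpha_0,\beta].
\]
Both equal $K[\alpha,\beta]$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\theta$ and $\kappa$ be 2-cells of $F^\flat(\Gamma^\circ)$ with $\sem\theta=w'\cdot C[\sem\kappa]\cdot w$. Then $\theta=\eta'\cdot K[\kappa]\cdot\eta$ for some $K,\eta,\eta'$ with $\sem K=C$, $\sem\eta=w$ and $\sem{\eta'}=w'$.
\end{lemma}

\begin{proof}
Write $\kappa:s\To s'$, and work in $\mathcal A$. Let $\eta$ be the lift of $w$ at the source of $\theta$. By Lemma~\ref{lem:fill}, its target is the class of $K[s]$ for some $K$ with forest $C$. Let $\eta'$ be the lift of $w'$ at the class of $K[s']$. Then $\eta'\cdot K[\kappa]\cdot\eta$ and $\theta$ have the same source and image, so they are equal in $\mathcal A$. The result follows because the projection to $\mathcal A$ is fully faithful.
\end{proof}

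\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Clearly (a) implies (b). The model $T$ shows that (b) implies (c).

Assume (c), and suppose that the first move replaces $C[\sem{E_L}]$ with $C[\sem{E_R}]$; the converse move is treated in the same way. Write $\theta=\eta'\cdot K[E_L]\cdot\eta$ as in Lemma~\ref{lem:factor}, and put $\theta_1=\eta'\cdot K[E_R]\cdot\eta$. Then $\theta_1$ is parallel to $\theta$ and equal to it in $F^\flat(\Gamma)$, and $\sem{\theta_1}$ is the result of the move. Continuing, we reach a 2-cell $\theta_r:f\To f'$ with $\sem{\theta_r}=\sem{\theta'}$. By Proposition~\ref{prop:lift}, $\theta_r=\theta'$. This proves (a).

For $\flat=\sym$ the group $PG_p$ is trivial, so $\mathcal A\to T^\circ(X,Y)$ is bijective on objects. By Proposition~\ref{prop:lift} it is an isomorphism. Hence $F^\sym(\Gamma)(X,Y)\to T(X,Y)$ is full and surjective on objects. It is faithful by part (1).
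\end{proof}

\section{Proof in the sylleptic case}\label{sec:syl}

\subsection{The defect of a syllepsis}

Let $\B$ be any sylleptic monoidal bicategory. For an object $A$, let $Z(A)$ be the group of invertible 2-cells $1_A\To1_A$. It is abelian by the Eckmann--Hilton argument, and we write it additively. We say that $f:A\to B$ \emph{carries} $z\in Z(A)$ to $z'\in Z(B)$ if $fz=z'f$ as automorphisms of $f$. We use three elementary facts.
\begin{enumerate}
\item[(Z1)] By interchange, $\theta\cdot(fz)=(f'z)\cdot\theta$ and $\theta\cdot(z'f)=(z'f')\cdot\theta$ for all $\theta:f\To f'$. So carrying depends only on the isomorphism class of $f$. It is compatible with the group operations and with composition of 1-cells. If $f$ is an equivalence, it is the graph of an isomorphism $f_*:Z(A)\to Z(B)$.
\item[(Z2)] The tensor product gives a homomorphism $Z(A)\times Z(B)\to Z(A\otimes B)$. By naturality of the compositors of $\otimes$, if $f$ carries $z$ to $z'$ and $g$ carries $w$ to $w'$, then $f\otimes g$ carries $z\otimes w$ to $z'\otimes w'$.
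\item[(Z3)] By pseudonaturality, $a_*((z\otimes z')\otimes z'')=z\otimes(z'\otimes z'')$ and $R_*(z\otimes z')=z'\otimes z$. The unit constraints likewise identify $z\otimes0$ and $0\otimes z$ with $z$.
\end{enumerate}

\begin{definition}
An \emph{equivalence datum} consists of 1-cells $f:A\to B$ and $g:B\to A$, with invertible 2-cells $\epsilon:gf\To1$ and $\epsilon':fg\To1$. Its \emph{defect} is the unique $d\in Z(A)$ such that
\[
f\epsilon=(fd)\cdot(\epsilon'f).
\]
We write $\tau_{A,B}\in Z(A\otimes B)$ for the defect of $(R_{A,B},R_{B,A},v_{A,B},v_{B,A})$.
\end{definition}

Thus the symmetry axiom~\eqref{eq:sym} says that $\tau_{A,B}=0$. Isomorphic data have the same defect, by (Z1). An adjoint equivalence, with $\epsilon$ the inverse of its unit, has defect $0$ by a triangle identity. Applying the pseudofunctor $-\otimes C$ or $C\otimes-$ to a datum gives a datum with defect $d\otimes0$ or $0\otimes d$.

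\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item[(i)] If $(f,g,\epsilon,\epsilon')$ has defect $d$, then $(g,f,\epsilon',\epsilon)$ has defect $-f_*d$.
\item[(ii)] Let $(f_i,g_i,\epsilon_i,\epsilon_i')$, for $i=1,2$, be composable data with defects $d_i$. Their composite, given by
\[
f=f_2f_1,\quad g=g_1g_2,\quad\epsilon=\epsilon_1\cdot(g_1\epsilon_2f_1),\quad\epsilon'=\epsilon_2'\cdot(f_2\epsilon_1'g_2),
\]
has defect $d_1+(f_1)_*^{-1}d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d'$ be the defect of the reversed datum. Then
\[
gf\epsilon=(gfd)\cdot(g\epsilon'f)=(gfd)\cdot(gd'f)\cdot(\epsilon gf).
\]
By interchange $\epsilon\cdot(gf\epsilon)=\epsilon\cdot(\epsilon gf)$, so $gf\epsilon=\epsilon gf$. Hence $(gfd)\cdot(gd'f)$ is the identity. Cancelling the equivalence $g$ gives $f_*d=-d'$.

(ii) We use the definition of $d_1$, then interchange, then the definition of $d_2$:
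\begin{align*}
f\epsilon&=(fd_1)\cdot(f_2\epsilon_1'f_1)\cdot(f_2f_1g_1\epsilon_2f_1)\\
&=(fd_1)\cdot(f_2\epsilon_2f_1)\cdot(f_2\epsilon_1'g_2f)\\
&=(fd_1)\cdot(f_2d_2f_1)\cdot(\epsilon'f).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:natural}
For all 1-cells $f:A\to A'$ and $g:B\to B'$, the 1-cell $f\otimes g$ carries $\tau_{A,B}$ to $\tau_{A',B'}$.
\end{lemma}

\begin{proof}
The 2-cells $R\tau=(Rv)\cdot(vR)^{-1}$ form a modification from $R$ to itself. So the pseudonaturality isomorphism
\[
R_{A',B'}(f\otimes g)\cong(g\otimes f)R_{A,B}
\]
conjugates $R_{A',B'}\,\tau_{A',B'}\,(f\otimes g)$ into $(g\otimes f)\,R_{A,B}\,\tau_{A,B}$. By (Z1) it also conjugates $R_{A',B'}\,(f\otimes g)\,\tau_{A,B}$ into that 2-cell. The two are therefore equal, and we cancel the equivalence $R_{A',B'}$.
\end{proof}

Now fix objects $A_1,\dots,A_p$. For $P\subseteq\{1,\dots,p\}$, let $A_P$ be a tensor product of the $A_i$ with $i\in P$, in any order, with any bracketing and any number of copies of $I$. Since $h\B$ is symmetric monoidal, Mac Lane's theorem gives a compatible system of canonical isomorphisms in $h\B$ between the different choices. By (Z1) these identify the groups $Z(A_P)$ with a single group $Z_P$.

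For $P\subseteq Q$, the formula $z\mapsto z\otimes0\in Z(A_P\otimes A_{Q\setminus P})$ defines a homomorphism $Z_P\to Z_Q$, independent of the choices by (Z2). By (Z3) these homomorphisms compose correctly, and they are also given by $z\mapsto0\otimes z$.

For disjoint $P$ and $Q$, let $\tau(P,Q)$ be the image of $\tau_{A_P,A_Q}$ in $Z_{\{1,\dots,p\}}$. By Lemma~\ref{lem:natural} it is independent of the choices of $A_P$ and $A_Q$. Put $\tau_{ij}=\tau(\{i\},\{j\})$.

\begin{lemma}\label{lem:additive}
We have $\tau_{ji}=-\tau_{ij}$ and $\tau(P,Q)=\sum_{i\in P,\,j\in Q}\tau_{ij}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:defect}(i) gives $\tau_{B,A}=-R_*\tau_{A,B}$. Hence $\tau(Q,P)=-\tau(P,Q)$.

The two sources in~\eqref{eq:hex}, with their contractions, form a composite of three equivalence data. So do the two targets. The syllepsis axioms say exactly that the hexagonators are an isomorphism between these composite data. Their defects therefore agree. Since $a$ has defect zero, Lemma~\ref{lem:defect}(ii) gives
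\[
\tau_{A,B}\otimes0+\big(a(R_{A,B}\otimes1)\big)_*^{-1}(0\otimes\tau_{A,C})=a_*^{-1}\tau_{A,B\otimes C}.
\]
Thus $\tau(P,Q)+\tau(P,Q')=\tau(P,Q\cup Q')$ for pairwise disjoint $P,Q,Q'$. Taking $Q=Q'=\emptyset$ gives $\tau(P,\emptyset)=0$. By antisymmetry $\tau$ is also additive in its first variable, and the formula follows.
\end{proof}

\subsection{Comparison with the symmetric case}\label{sec:compare}

Let $\Gamma$ be an operadic sylleptic computad, and take $\B=F^\syl(\Gamma)$. The letters of a word $X$ give elements $\tau_{ij}\in Z(X)$. Let $D(X)$ be the subgroup they generate. By Lemma~\ref{lem:additive}, its elements are the sums
\[
\tau(M)=\sum_{i<j}M_{ij}\tau_{ij},
\]
where $M$ is an antisymmetric integer matrix. For $\theta:f\To f':X\to Y$ we define
\[
\theta^M=\theta\cdot(f\,\tau(M)).
\]
This is the action in Theorem~\ref{thm:main}(4). The next lemma is where the sylleptic argument needs the single-output condition on 1-cells.

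\begin{lemma}\label{lem:down}
For every 1-cell $f:X\to Y$ and every $z'\in D(Y)$, there is some $z\in D(X)$ which $f$ carries to $z'$.
\end{lemma}

\begin{proof}
We may assume that $z'=\tau_{ab}$. By Proposition~\ref{prop:ext}(i) and naturality of the constraints in $h\B$,
\[
f\cong e_2\,\big((f_a\otimes f_b)\otimes h\big)\,e_1 .
\]
Here $e_1$ and $e_2$ are structural, $h$ is the tensor product of the remaining factors, and $e_2$ takes its first two letters to positions $a$ and $b$ of $Y$. So $e_2$ carries $\tau_{y_a,y_b}\otimes0$ to $\tau_{ab}$.

By Lemma~\ref{lem:natural} and (Z2), the middle 1-cell carries $\tau_{X_a,X_b}\otimes0$ to $\tau_{y_a,y_b}\otimes0$. Finally, $e_1$ carries $\tau(\varphi^{-1}(a),\varphi^{-1}(b))$ to $\tau_{X_a,X_b}\otimes0$, where $\varphi$ is the underlying function of $f$. This element lies in $D(X)$ by Lemma~\ref{lem:additive}.
\end{proof}

\begin{proposition}\label{prop:orbits}
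Parallel 2-cells $\theta,\theta'$ of $F^\syl(\Gamma)$ become equal in $F^\sym(\Gamma)$ if and only if $\theta'=\theta^M$ for some antisymmetric $M$.
\end{proposition}

\begin{proof}
$F^\sym(\Gamma)$ is the quotient of $F^\syl(\Gamma)$ by the least congruence on 2-cells containing the instances of~\eqref{eq:sym}. Every $\tau_{ij}$ vanishes in this quotient, which proves one direction.

For the other, write $\theta\sim\theta\cdot(fz)$ for $z\in D(X)$. This is an equivalence relation. It contains~\eqref{eq:sym}, because $\tau_{X,X'}\in D(X\otimes X')$ by Lemma~\ref{lem:additive}. It remains to show that $\sim$ is a congruence.

It respects vertical composition by (Z1). It respects $\otimes$ because $(fz)\otimes(gz')=(f\otimes g)(z\otimes z')$, and because $z\otimes z'\in D(X\otimes X')$ whenever $z\in D(X)$ and $z'\in D(X')$.

For horizontal composition, let $\kappa:g\To g'$ have source object $Y$, and let $z'\in D(Y)$. By Lemma~\ref{lem:down}, $z'f=fz''$ for some $z''\in D(X)$. Then
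\[
\big(\kappa\cdot(gz')\big)*\big(\theta\cdot(fz)\big)=(\kappa*\theta)\cdot(gz'f)\cdot(gfz)=(\kappa*\theta)\cdot\big(gf(z''+z)\big),
\]
as required.
\end{proof}

\begin{lemma}\label{lem:count}
In $F^\syl(\Gamma^\circ)$ we have $\sem{\theta^M}=\sem\theta$ and $n(\theta^M)=n(\theta)+M$.
\end{lemma}

\begin{proof}
The first equation holds because $\Cat$ is symmetric. Write $\mathsf e_{ij}$ for the matrix units. In $\mathbf N$, the 2-cell $R_{1,1}v_{1,1}$ is $\mathsf e_{12}$, while $v_{1,1}R_{1,1}$ is its pullback $\mathsf e_{21}$ along the transposition. So the defect $\tau_{1,1}$ in $\mathbf N$ is $\mathsf e_{12}-\mathsf e_{21}$. Tensoring with $0$ pads this matrix with zeros, and transport along a permutation relabels its indices. Since $n$ is a strict functor, $n(\tau_{ij})=\mathsf e_{ij}-\mathsf e_{ji}$. Hence $n(\tau(M))=M$.
\end{proof}

\subsection{Lifting weighted derivations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
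The description of the orbits in (4) is Proposition~\ref{prop:orbits}. If no equation mentions $v$, then $n$ descends to $F^\syl(\Gamma)$, and the action is free by Lemma~\ref{lem:count}.

For (3), suppose first that the diagram commutes. By Lemma~\ref{lem:contexts}(ii), a chain of replacements leads from $\theta$ to $\theta'$. By Lemma~\ref{lem:contexts}(iv), each replacement induces a move, and decreases the syllepsis count by the weight of that move. The resulting derivation has weight $n(\theta)-n(\theta')$.

Conversely, take a derivation of this weight. Suppose that its first move replaces $C[\sem{E_L}]$ with $C[\sem{E_R}]$. By Lemma~\ref{lem:factor} for $\flat=\sym$, the image of $\theta$ in $F^\sym(\Gamma^\circ)$ has a corresponding factorisation $\eta'\cdot K[E_L]\cdot\eta$. Choose preimages of $\eta$ and $\eta'$ in $F^\syl(\Gamma^\circ)$, and denote them by the same letters. By Proposition~\ref{prop:orbits}, applied to $\Gamma^\circ$, there is an $M$ with
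\[
\theta=(\eta'\cdot K[E_L]\cdot\eta)^M .
\]
Put $\theta_1=(\eta'\cdot K[E_R]\cdot\eta)^M$. Then $\theta_1=\theta$ in $F^\syl(\Gamma)$. By Lemmas~\ref{lem:contexts}(iv) and~\ref{lem:count}, $\sem{\theta_1}$ is the result of the move, and $n(\theta)-n(\theta_1)$ is its weight. A converse move is treated in the same way.

At the end of the derivation we reach a 2-cell $\theta_r:f\To f'$, equal to $\theta$ in $F^\syl(\Gamma)$, with $\sem{\theta_r}=\sem{\theta'}$ and $n(\theta_r)=n(\theta')$. By Proposition~\ref{prop:lift}, $\theta_r$ and $\theta'$ agree in $F^\sym(\Gamma^\circ)$. By Proposition~\ref{prop:orbits}, $\theta'=\theta_r^{M'}$ in $F^\syl(\Gamma^\circ)$ for some $M'$. Lemma~\ref{lem:count} gives $M'=0$, so the diagram commutes.

If no equation mentions $v$, all derivations have weight zero. The last claim of (3) then follows from part (1) for $\flat=\sym$.
\end{proof}

\section{Proof of the biequivalences}\label{sec:pseudo}

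We first recover the symmetric row of Table~\ref{tbl:results}.

\begin{lemma}\label{lem:symrow}
The functor $\Phi:F^\sym(\PP^k)\to\mathbf S^k$ is surjective on objects. On each Hom-category it is fully faithful and surjective on objects.
\end{lemma}

\begin{proof}
Surjectivity on objects is clear. For $\PP^k$, the free model $T_x$ is the free monoidal, braided monoidal or symmetric monoidal category on $V$. The functor $T_x\to\mathbf W^k$ which forgets brackets and units is surjective on objects, and is fully faithful by~\cite{ML,JS}. The same is therefore true of $T(X,Y)\to\mathbf S^k(p,q)$. Now apply Theorem~\ref{thm:main}(2), recalling that every forest comes from a 1-cell.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $f$ be a 1-cell of $F^\syl(\PP^3)$ with underlying function $\varphi$. If $i\ne j$ and $\varphi(i)=\varphi(j)$, then $f\tau_{ij}$ is the identity.
\end{lemma}

\begin{proof}
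Write $R=R_{x,x}$ and $v=v_{x,x}$. By interchange and then two uses of~\eqref{eq:symps},
\[
c\cdot(mRv)=(mv)\cdot(cRR)=c\cdot(cR)\cdot(cRR)=c\cdot(mvR).
\]
So $mRv=mvR$, which says that $mR$ carries $\tau_{x,x}$ to $0$. Since $mR\cong m$, so does $m$.

Choose a 1-cell $h\,(m\otimes1)\,e$ parallel to $f$ and with the same underlying function, where $e$ is structural and brings the letters $i$ and $j$ to the first two positions. By (Z1) and (Z2) it carries $\tau_{ij}$ to $0$. By Lemma~\ref{lem:symrow} there is a 2-cell from it to $f$ in $F^\sym(\PP^3)$. This 2-cell has a preimage in $F^\syl(\PP^3)$, where all 2-cells are invertible. So $f$ also carries $\tau_{ij}$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
The functor $\Psi$ is surjective on objects. We check that it is an equivalence on each Hom-category.

\emph{Surjectivity on 1-cells.} Given $(\omega,\ell)$, choose $f$ with $\Phi(f)=\omega$, and write $\Psi(f)=(\omega,\ell_0)$. By the parity condition, the entries of $\ell-\ell_0$ are even. The standard pure braid generator for a pair of strands has crossing number $2$ on that pair and $0$ on every other pair. Hence there is a structural 1-cell $e$, with pure underlying braid, such that $\Psi(e)=(1,\ell-\ell_0)$. Then $\Psi(fe)=(\omega,\ell)$.

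\emph{Fullness.} Let $(\gamma,n):\Psi(f)\To\Psi(f')$. By Lemma~\ref{lem:symrow} there is a 2-cell $\theta:f\To f'$ with $\Psi(\theta)=(\gamma,n')$ for some $n'$. Both $n$ and $n'$ satisfy~\eqref{eq:balance}, so $n-n'$ is antisymmetric. Extend it by zero to an antisymmetric matrix $M$. By Lemma~\ref{lem:count}, $\Psi(\theta^M)=(\gamma,n)$.

\emph{Faithfulness.} Let $\theta,\theta':f\To f'$ have the same image under $\Psi$. By Lemma~\ref{lem:symrow} they agree in $F^\sym(\PP^k)$. So $\theta'=\theta^M$ for some $M$, by Proposition~\ref{prop:orbits}. By Lemma~\ref{lem:count}, $M$ vanishes on all relevant pairs. For $k=1,2$ this means that $M=0$. For $k=3$ it means that $\tau(M)$ is a combination of elements $\tau_{ij}$ with $\varphi(i)=\varphi(j)$, so $f\tau(M)$ is the identity by Lemma~\ref{lem:absorb}. In both cases $\theta'=\theta$.
\end{proof}

\begin{remark}
The first two rows of Table~\ref{tbl:results} also follow from Theorem~\ref{thm:main}(1). For $\PP^1$ this is immediate from Mac Lane's theorem. For $\PP^2$ and $\flat=\br$, let $b(f)$ be the braid defined in Appendix~\ref{app}. A 2-cell $\theta:f\To f'$ satisfies $b(f')=\bar\gamma\,b(f)$, where $\bar\gamma$ is obtained by juxtaposing the braids of $\Phi(\theta)$ and reversing the sign of each crossing. By Lemma~\ref{lem:contexts} and Proposition~\ref{prop:ext}(i), it is enough to check this for a generator in a context without braidings. There the commutator removes one cabled crossing, and the associator and unitors do nothing. So $f$ and $f'$ determine $\Phi(\theta)$, and hence $\theta$.
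\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:ext}}\label{app}

The idea is to label each wire with the term it carries, and then replace it with the bundle of inputs occurring in that term. The result lies in a free $\flat$-monoidal bicategory on a set. We compare it with the original cell using the standard bicategory of arrows. We write $F$ for $F^\flat$.

\paragraph{The bicategory of arrows.}
Let $\B$ be $\flat$-monoidal. The objects of $\Arr(\B)$ are the 1-cells of $\B$. A 1-cell $h\to h'$ is a triple $(f_0,f_1,\chi)$ with $\chi:f_1h\To h'f_0$ invertible. A 2-cell $(f_0,f_1,\chi)\To(f_0',f_1',\chi')$ is a pair of 2-cells $\theta_i:f_i\To f_i'$ such that
\begin{equation}\label{eq:arrow}
\chi'\cdot(\theta_1h)=(h'\theta_0)\cdot\chi .
\end{equation}

This bicategory is $\flat$-monoidal, with componentwise tensor product and unit $1_I$. A constraint 1-cell is a pair of constraint 1-cells of $\B$, together with their pseudonaturality isomorphism. A constraint 2-cell is a pair of constraint 2-cells of $\B$. Condition~\eqref{eq:arrow} for these pairs follows from the axioms making $\otimes$ a pseudofunctor, the constraint 1-cells pseudonatural, and the remaining data modifications. The $\flat$-monoidal axioms hold because equality of 2-cells is checked componentwise. The projections $\pi_0,\pi_1:\Arr(\B)\to\B$ are strict functors.

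\paragraph{Labelling wires.}
For a word $W$ and a tuple $t$ of terms of matching colours, let $W\langle t\rangle$ be $W$ with its letters replaced by those terms. Let $\tilde\Sigma$ be the signature whose colours are the terms of $\Sigma$, with a generating 1-cell
\[
g_t:W\langle t\rangle\to g(t)
\]
for each generator $g:W\to y$ and each such $t$. Forgetting labels defines a strict functor $U:F(\tilde\Sigma)\to F(\Sigma)$. We also write $U$ for the strict functor $F(V)\to F(\Sigma)$ sending each variable to its colour.

Once its source is labelled by terms, a 1-cell of $F(\Sigma)$ has a unique lift along $U$, by induction on its expression. An expression for a 2-cell likewise lifts to a 2-cell between the lifts of its source and target. Indeed, a labelling of the source object of a constraint 2-cell determines labellings of all its object and 1-cell parameters. The same constraint at the labelled parameters is the required lift, and lifts can be combined by $\cdot$, $*$ and $\otimes$.

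For $f:X\to Y$, let $\tilde f:X\langle\xi\rangle\to Y\langle\sem f\rangle$ be the lift determined by the variables $\xi=(\xi_1,\dots,\xi_p)$. Every 2-cell $\theta:f\To f'$ is then $U(\tilde\theta)$ for some $\tilde\theta:\tilde f\To\tilde f'$. In particular $\sem f=\sem{f'}$ whenever such a 2-cell exists.

\paragraph{Bundling wires.}
We define strict functors
\[
\rho:F(\tilde\Sigma)\to F(V),\qquad H:F(\tilde\Sigma)\to\Arr(F(\Sigma)).
\]
On colours they are defined by recursion on terms. For a variable $\zeta$ of colour $x$, put $\rho(\zeta)=\zeta$ and $H(\zeta)=1_x$. For a generator $g:W\to y$, put
\[
\rho(g(t))=\rho(W\langle t\rangle),\qquad H(g(t))=g\,H(W\langle t\rangle).
\]
On generating 1-cells, put $\rho(g_t)=1$ and $H(g_t)=(1,g,\chi)$, where $\chi$ is the unit constraint of composition. Then $\pi_0H=U\rho$ and $\pi_1H=U$, since both equations hold on generators.

Note that $H(t)$ contains no braidings, and that it sends the list of variables of $t$ to the term $t$. Also, $H(X\langle\xi\rangle)$ is a tensor product of identities, so it is isomorphic to $1_X$.

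\paragraph{Proof of (i).}
We have already seen that isomorphic 1-cells have the same forest. The isomorphism $\chi$ in $H(\tilde f)$ gives
\begin{equation}\label{eq:normal}
f\;\cong\;f\,H(X\langle\xi\rangle)\;\cong\;H(Y\langle\sem f\rangle)\;U\rho(\tilde f).
\end{equation}
The right-hand side has the required form.

\paragraph{Proof of (ii).}
Let $\theta,\theta':f\To f'$. By Theorem~\ref{thm:known}, $\rho(\tilde\theta)=\rho(\tilde\theta')$. So $H(\tilde\theta)$ and $H(\tilde\theta')$ are parallel 2-cells with the same first component, and their second components are $\theta$ and $\theta'$. Equation~\eqref{eq:arrow} gives
\[
\theta\,H(X\langle\xi\rangle)=\theta'\,H(X\langle\xi\rangle).
\]
Since $H(X\langle\xi\rangle)\cong1_X$, we conclude that $\theta=\theta'$.

\paragraph{Proof of (iii).}
Let $b(f)\in G_p$ be the element underlying $\rho(\tilde f)$. If $f\cong f'$, then $\rho(\tilde f)\cong\rho(\tilde f')$, so $b(f)=b(f')$. Conversely, suppose that $\sem f=\sem{f'}$ and $b(f)=b(f')$. Then $\rho(\tilde f)$ and $\rho(\tilde f')$ are parallel and isomorphic, so $f\cong f'$ by~\eqref{eq:normal}. Thus $b$ is injective on the isomorphism classes with a given forest $t$.

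For all $f$ with forest $t$, the 1-cells $\rho(\tilde f)$ run between the same two words in distinct variables. They therefore have the same permutation, so the values $b(f)$ lie in one coset of $PG_p$. If $e:X\to X$ is structural with underlying element $\beta\in PG_p$, then $\sem{fe}=\sem f$ and $b(fe)=b(f)\beta$. Hence the classes with forest $t$ form a $PG_p$-torsor, provided that there is at least one.

If $\flat\ne\nk$, or if the variables of $t$ occur in order, there is a 1-cell $e:X\langle\xi\rangle\to\rho(Y\langle t\rangle)$ in $F(V)$. Then $H(Y\langle t\rangle)\,U(e)$ has forest $t$. In the remaining case no 1-cell has forest $t$, because 1-cells without braidings preserve the order of variables. \qed

\end{document}
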